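\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\eta}
\newcommand{\ep}{\varepsilon}
\newcommand{\intT}{\int_{\T}}
\newcommand{\zin}{z^{\mathrm{in}}}

\begin{document}

\title[Generalized SQG patches on the half-plane]{A short proof of local existence and blow-up for generalized SQG patches on the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H^2$ patches of the generalized surface quasi-geostrophic equation on the half-plane, allowing contact with the fixed boundary. Gancedo and Patel proved that this problem is locally well-posed for $0<\al<1/3$ and that some solutions become singular in finite time. We give short, self-contained proofs of both results, which also cover the endpoint $\al=1/3$ reached by Jeon and Zlato\v{s}. First, we bound one positive kernel and obtain existence from a three-term curvature estimate. Second, we write the patches as graphs in area-preserving coordinates, where uniqueness follows from the same bound. Finally, we obtain the blow-up from two elementary velocity estimates.
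\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the transport equation
\begin{equation}\label{te}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad x\in\Hp=\R\times(0,\infty),
\end{equation}
whose velocity is recovered from $\theta$ by
\begin{equation}\label{iv}
u=\nabla^\perp\psi,\qquad
\psi(x,t)=\int_{\Hp}\Big(\frac1{|x-y|^{\al}}-\frac1{|x-\bar y|^{\al}}\Big)\theta(y,t)\,dy .
\end{equation}
Here $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\bar y=(y_1,-y_2)$, and the constant of the Riesz potential has been removed by rescaling time. The family runs from the 2D Euler equation, in the limit $\al\to0$, to the surface quasi-geostrophic (SQG) equation \cite{CMT} at $\al=1$. For $0<\al<1$ and bounded, compactly supported $\theta$, the field $u$ is continuous and divergence free on $\R^2$, and
\begin{equation}\label{ubound}
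u_2=0\ \text{ on }\partial\Hp,\qquad
\|u\|_{L^\infty}\le C_\al(\|\theta\|_{L^1}+\|\theta\|_{L^\infty}).
\end{equation}
We are interested in solutions of the form
\begin{equation}\label{patch}
\theta(x,t)=\sum_{j=1}^n\theta_j\chi_{D_j(t)}(x),\qquad \theta_j\in\R\smallsetminus\{0\}.
\end{equation}
The patches $D_j(t)\subset\Hp$ are bounded domains with disjoint closures, each enclosed by a simple curve which may touch $\partial\Hp$.

Regular Euler patches stay regular for all time \cite{Ch,BC}. For $\al>0$ on the whole plane, the local theory goes back to Rodrigo \cite{R} for smooth fronts and to Gancedo \cite{G} in Sobolev spaces, and there is numerical evidence of singularities \cite{CFMR}. Uniqueness of the patch, as opposed to uniqueness for a particular contour equation, is a separate question. It is treated in \cite{KYZ,CCG,Luo}, and for $H^2$ boundaries in the recent work \cite{CS}.

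On the half-plane, Kiselev, Yao and Zlato\v{s} \cite{KYZ} proved well-posedness of $H^3$ patches for $0<\al<1/12$, and with Ryzhik they found finite time singularities \cite{KRYZ}. Gancedo and Patel \cite{GP} reached $0<\al<1/3$ by working in $H^2$; see \cite{MTXX} for more general kernels. Jeon and Zlato\v{s} \cite{JZ} then treated $0<\al\le1/3$ for whole-plane patches that may touch each other, a setting which contains the half-plane by reflection. They also explain why the range cannot be enlarged. Our purpose is to give a short proof of the half-plane theorems of \cite{GP}.

Let $\T=\R/\mathbb Z$, with distance $|\g-\e|$. Let $z=(z_1,\dots,z_n)$ consist of counterclockwise parametrizations $z_j:\T\to\overline{\Hp}$ of the boundaries of patches as above. We call $z$ \emph{$M$-admissible} if, for all $j\ne k$ and all $\g,\e$,
\begin{equation}\label{adm}
\|z_j\|_{H^2}\le M,\qquad |z_j(\g)-z_j(\e)|\ge\frac{|\g-\e|}M,\qquad |z_j(\g)-z_k(\e)|\ge\frac1M .
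\end{equation}
These are the three quantities controlled in \cite{GP}: the Sobolev norm, the arc-chord constant and the distance between patches. Any finite family of patches with simple $H^2$ boundaries and disjoint closures is admissible for some $M$.

We call \eqref{patch} an \emph{$H^2$ patch solution} on $[0,T]$ if the boundaries have parametrizations that are continuous in $(\g,t)$ and $M$-admissible with one $M$ for all $t$, and if
\begin{equation}\label{weak}
\frac d{dt}\int_\Hp\theta\varphi\,dx=\int_\Hp\theta\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx
\end{equation}
holds, in time-integrated form, for all $\varphi\in C_c^\infty(\R^2\times[0,T])$. By mollification \eqref{weak} extends to Lipschitz $\varphi$. It would be equivalent to use only $\varphi$ supported in $\Hp$, since cutting off at height $\delta$ costs $O(\sup_{0<x_2<\delta}|u_2|)$. Taking $\varphi=1$ near one patch shows that its area is conserved.

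\begin{thm}\label{local}
Let $0<\al\le1/3$ and let $\zin$ be $M$-admissible. There is a time $T>0$, depending only on $\al$, $M$ and $\theta_1,\dots,\theta_n$, and an $H^2$ patch solution on $[0,T]$ with initial boundaries $\zin$, whose boundaries have admissible parametrizations in $C([0,T];H^2)$. Any two $H^2$ patch solutions with the same initial patches agree for as long as both exist.
\end{thm}

For $\al<1/3$ this is \cite[Theorem 1]{GP}. The proof given there uses a contour equation with a nonlocal tangential term, and derives an evolution inequality for each quantity in \eqref{adm}. The regularization is referred to \cite{KYZ}. Uniqueness requires a further $H^2$ estimate, for a change of variables leading to a second contour equation. The proof in \cite{JZ} avoids contour equations, but to handle touching patches it develops a theory of unparametrized curves in the Fr\'echet metric.

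For existence we keep the plan of \cite{JZ}: smooth the kernel, let the curves move with the fluid, and estimate the $L^2$ norm of the curvature. On the half-plane this can be done very quickly, because a curve and its mirror image share one parameter. With $d=z_j(\g)-\bar z_j(\e)$, all singular terms are dominated by the kernel
\[
W=\frac{|(\partial_\g+\partial_\e)d|}{|d|^{1+\al}},
\]
and $W$ passes Schur's test when $\al\le1/3$. The reason, found in \cite{KYZ}, is that a curve is almost horizontal where it is close to the wall. We also use the symmetrization in $\g,\e$ and the orthogonality $z_j'\cdot z_j''=0$ from \cite{G}. The same bound on $W$ shows that the curves move with bounded speed in $C^1$. The arc-chord condition and the separation are open conditions in $C^1$, so they need no estimates of their own.

The main simplification is in the uniqueness proof. We write each boundary as a graph $r=h(\g,t)$ in fixed area-preserving coordinates. Then \eqref{weak} becomes the scalar equation
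\[
\partial_th=-\partial_\g\big(\psi|_{\partial D}\big).
\]
This Hamiltonian form is well known in polar coordinates near the disk \cite{HHM,BHM,BCGS}, though we have not seen it used for the present problem. It leaves no freedom of parametrization, and the linearization of $\psi|_{\partial D}$ is a Lipschitz multiplier plus an integral operator with symmetric kernel. An $L^2$ estimate for the difference of two solutions therefore needs nothing beyond the bounds already used for existence.

The second result is \cite[Theorem 2]{GP}, again with the endpoint included.

\begin{thm}\label{blowup}
Let $0<\al\le1/3$. There are two patches with smooth boundaries and a time $T_0<\infty$ such that no $H^2$ patch solution with these initial patches exists on $[0,T_0]$.
\end{thm}

Since the time in Theorem \ref{local} is uniform in $M$, one of the bounds \eqref{adm} must degenerate at the maximal time of existence. The scenario, the moving barrier and the splitting of the velocity by sign are those of \cite{KRYZ}. Zlato\v{s} \cite{Z} refined the velocity estimates, evaluating the critical integrals exactly, to cover $\al\le1/2$. For $\al\le1/3$ we find that a barrier of slope one and rough bounds suffice, provided that the contribution of the mirror patch is kept.

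We do not treat the whole-plane theorems of \cite{GP} for larger $\al$, nor the contacts between different patches allowed in \cite{JZ}. None of the cited results is used in the proofs.

In Section \ref{sec:contour} we estimate $W$ and the velocity along the contours. Section \ref{sec:local} contains the proof of Theorem \ref{local}, and Section \ref{sec:blowup} that of Theorem \ref{blowup}.

\section{The Velocity Along the Contours}\label{sec:contour}

In this section $0<\al\le1/3$ and $z$ is $M$-admissible. The positive constants $c,C$ depend only on $\al$, $M$ and $\theta_1,\dots,\theta_n$, and $\|\cdot\|$ is the norm of $L^2(\T)$. For $0<\ep\le1$ let
\[
K_\ep(x)=(|x|^2+\ep^2)^{-\al/2},\qquad\text{so that}\qquad |\nabla^mK_\ep(x)|\le C|x|^{-\al-m},\quad m=0,1,2.
\]
Define $\psi_\ep$ and $u_\ep$ by \eqref{iv}, with $K_\ep$ in place of $|\cdot|^{-\al}$. Green's formula gives
\begin{equation}\label{contour}
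u_\ep(x)=-\sum_{k,R}\theta_k\intT K_\ep\big(x-Rz_k(\e)\big)\,Rz_k'(\e)\,d\e,
\end{equation}
where $R$ runs over the identity and the reflection $x\mapsto\bar x$.

Fix $j$, $k$ and $R$. A dot will denote the operator $\partial_\g+\partial_\e$, and we set
\[
d(\g,\e)=z_j(\g)-Rz_k(\e),\qquad G=K_\ep(d),\qquad W=\frac{|\dot d|}{|d|^{1+\al}} .
\]
Since $|x-\bar y|\ge|x-y|$ for $x,y\in\overline\Hp$, we have $|d|\ge c|\g-\e|$ in all cases. Hence
\begin{equation}\label{Gbounds}
\intT G^2\,d\e\le C,\qquad |\dot G|\le CW,\qquad |\dot d|\,|\ddot G|\le CW\Big(|\ddot d|+\frac{|\dot d|^2}{|d|}\Big).
\end{equation}

We need two facts about nonnegative functions. The first is a case of an inequality of Lions and Villani \cite{LV}, and is also a key step in \cite{GP}. The second is a Glaeser-type inequality, as in \cite[Lemma 2.2]{KYZ}. One identity gives both.

\begin{lemma}\label{positive}
Let $0\le f\in H^2(\T)$. Put $q=(f')^2/f$ where $f>0$, and $q=0$ elsewhere. Then
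\[
\|q\|\le3\|f''\|\qquad\text{and}\qquad |f'|^3\le18\|f''\|^2f .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $f+\delta$ and letting $\delta\downarrow0$, we may assume $f>0$. Then
\[
(qf')'=3qf''-q^2 .
\]
Integration over $\T$ gives $\|q\|^2\le3\|q\|\|f''\|$. Integration from a zero of $f'$ gives $|f'|^3/f\le3\|q\|\|f''\|+\|q\|^2\le18\|f''\|^2$.
\end{proof}

\begin{lemma}\label{kernel}
There is a function $q\ge0$ with $\|q\|\le C$ such that
\begin{equation}\label{Wbounds}
\frac{|\dot d|^2}{|d|}\le C(1+q(\g)),\qquad \sup_\g\intT W\,d\e+\sup_\e\intT W\,d\g\le C .
\end{equation}
Consequently, for $v,w\in L^2(\T)$,
\begin{equation}\label{schur}
\iint_{\T^2} W\,|v(\g)|\big(|w(\g)|+|w(\e)|\big)\,d\g\,d\e\le C\|v\|\|w\| .
\end{equation}
Moreover, for $v,w\in H^1(\T)$, with $v=w$ in the case $j=k$,
\begin{equation}\label{skew}
\Big|\iint_{\T^2}G\,v(\g)w'(\e)\,d\g\,d\e\Big|+\Big|\iint_{\T^2}G\,v'(\g)w(\e)\,d\g\,d\e\Big|\le C\|v\|\|w\| .
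\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality shows that \eqref{Wbounds} implies \eqref{schur}. If $j\ne k$, then $|d|\ge c$, so $W$ and the first derivatives of $G$ are bounded. Thus \eqref{Wbounds} holds with $q=0$, and \eqref{skew} follows by integrating by parts.

Let $j=k$. Then $|d|$, $W$ and $G$ are symmetric in $\g$ and $\e$. Let $f\ge0$ be the vertical component of $z_j$ if $R$ is the reflection, and let $f=0$ otherwise. In the first case the vertical component of $d$ is $f(\g)+f(\e)$. Since $H^2\subset C^{1,1/2}$, in both cases
\[
|d|\ge c\big(|\g-\e|+f(\g)\big),\qquad |\dot d|\le C|\g-\e|^{1/2}+2|f'(\g)| .
\]
This gives the first bound in \eqref{Wbounds}, with $q$ from Lemma \ref{positive}. By the same lemma $|f'|\le Cf^{1/3}$, and so
\[
\intT W\,d\e\le C\intT\frac{d\e}{|\g-\e|^{\frac12+\al}}+C\intT\frac{f(\g)^{1/3}\,d\e}{(|\g-\e|+f(\g))^{1+\al}}\le C+Cf(\g)^{\frac13-\al}\le C .
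\]
Here the second integral is absent if $f(\g)=0$. Finally, by symmetry both integrals in \eqref{skew} equal
\[
\frac12\iint_{\T^2}G\,(\partial_\g+\partial_\e)\big[v(\g)v(\e)\big]\,d\g\,d\e=-\frac12\iint_{\T^2}\dot G\,v(\g)v(\e)\,d\g\,d\e,
\]
which is controlled by \eqref{Gbounds} and \eqref{schur}.
\end{proof}

\begin{prop}\label{velocity}
The function $U_j=u_\ep\circ z_j$ satisfies
\begin{equation}\label{lip}
\|U_j\|_{C^1}\le C .
\end{equation}
If in addition $z$ is smooth and $|z_j'|$ is constant, then
\begin{equation}\label{second}
\Big|\intT z_j''\cdot U_j''\,d\g\Big|\le C .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{contour} it is enough to consider one term $U=\intT G\,Rz_k'(\e)\,d\e$. By periodicity, a $\g$-derivative of such an integral can be taken as a dot on the integrand. Thus
\[
U'=\intT\big(G\,Rz_k''+\dot G\,Rz_k'\big)\,d\e,
\]
and \eqref{lip} follows from \eqref{Gbounds}, \eqref{Wbounds} and the Cauchy--Schwarz inequality. Differentiating once more,
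\[
\intT z_j''\cdot U''\,d\g=\iint_{\T^2}z_j''(\g)\cdot\big(G\,Rz_k'''+2\dot G\,Rz_k''+\ddot G\,Rz_k'\big)(\g,\e)\,d\g\,d\e=I_1+I_2+I_3,
\]
where the derivatives of $z_k$ are evaluated at $\e$. As $R$ is diagonal, $I_1$ is bounded by \eqref{skew}, applied to each component of $z_j''$ and $z_k''$. The term $I_2$ is bounded by \eqref{schur}. In $I_3$, the identity $z_j''\cdot z_j'=0$ gives $z_j''(\g)\cdot Rz_k'(\e)=-z_j''(\g)\cdot\dot d$. Hence \eqref{Gbounds}, \eqref{Wbounds} and \eqref{schur} yield
\[
|I_3|\le C\iint_{\T^2}W\,|z_j''(\g)|\big(|z_j''(\g)|+|z_k''(\e)|+1+q(\g)\big)\,d\g\,d\e\le C .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec:local}

\subsection{Evolution of the curvature}

Mollify $\zin$ with a nonnegative kernel at scale $\ep$. The resulting smooth curves lie in $\overline\Hp$ and converge to $\zin$ in $H^2$, so they are admissible for small $\ep$. Starting from them, we solve
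\[
\partial_tZ_j(\g,t)=u_\ep(Z_j(\g,t),t),\qquad j=1,\dots,n,
\]
where $u_\ep(\cdot,t)$ is given by \eqref{contour} with $z=Z(\cdot,t)$. This is an ordinary differential equation in $C^1(\T;\R^2)^n$, whose right-hand side is bounded and Lipschitz on bounded sets. It has a solution for as long as the $C^1$ norm stays bounded.

The field $u_\ep$ is smooth in $x$ with bounded derivatives, divergence free and tangent to $\partial\Hp$. Its flow therefore consists of area-preserving diffeomorphisms of $\overline\Hp$. It follows that the curves $Z_j$ remain smooth and enclose disjoint patches in $\Hp$. The corresponding function $\theta^\ep$ satisfies \eqref{weak} with velocity $u_\ep$.

Let $s$ be arclength on $Z_j$, let $L_j$ be the length, and put
\[
E_j=\int|\partial_s^2Z_j|^2\,ds .
\]
Drop the index and write $U=\partial_tZ$ and $a=\partial_sZ\cdot\partial_sU$. From $\partial_t(ds)=a\,ds$ we get $\partial_t\partial_s=\partial_s\partial_t-a\partial_s$, and so
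\[
\partial_t\partial_s^2Z=\partial_s^2U-(\partial_sa)\,\partial_sZ-2a\,\partial_s^2Z .
\]
Since $\partial_sZ\cdot\partial_s^2Z=0$, we arrive at the classical identity
\begin{equation}\label{curv}
\frac{dE}{dt}=\int\big(2\,\partial_s^2Z\cdot\partial_s^2U-3a\,|\partial_s^2Z|^2\big)\,ds .
\end{equation}

\subsection{Uniform bounds and existence}

By \eqref{adm}, the value $E_j^{\mathrm{in}}$ of $E_j$ for $\zin$ is at most $M^5$. Consider the maximal time interval on which, for all $j$,
\begin{equation}\label{boot}
\|Z_j(\cdot,t)-\zin_j\|_{C^1}\le\frac1{4M},\qquad E_j(t)\le M^5+1 .
\end{equation}
There $|\partial_\g Z_j|\le C$, and the last two conditions in \eqref{adm} hold for $Z$ with $2M$ in place of $M$. Let $z_j^\ep$ be the constant-speed reparametrization of $Z_j$ with $z_j^\ep(0,t)=Z_j(0,t)$. Since
\begin{equation}\label{LE}
\|\partial_\g^2z_j^\ep\|^2=L_j^3E_j,
\end{equation}
the family $z^\ep$ is $M'$-admissible, with $M'$ depending only on $M$. Proposition \ref{velocity} applied to $z^\ep$, together with \eqref{curv}, now gives
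\[
\|\partial_tZ_j\|_{C^1}\le C,\qquad \Big|\frac{dE_j}{dt}\Big|\le C .
\]
At $t=0$ the left-hand sides in \eqref{boot} tend to $0$ and $E_j^{\mathrm{in}}$ as $\ep\to0$. Hence, for all small $\ep$, \eqref{boot} holds on an interval $[0,T]$ with $T>0$ depending only on $\al$, $M$ and the $\theta_j$.

The normalized arclength $L_j^{-1}\int_0^\g|\partial_\g Z_j|$ is uniformly Lipschitz in $t$, and therefore so is $z_j^\ep$. By the $H^2$ bound and the Arzel\`a--Ascoli theorem, a subsequence of $z^\ep$ converges in $C([0,T];C^1)$ to an $M'$-admissible family $z$ of constant-speed curves. Winding numbers converge off the limit curves. So $\theta^\ep$ converges almost everywhere to the function $\theta$ defined by $z$, with uniformly bounded values and supports. As $|\nabla K_\ep|\le C|x|^{-1-\al}$, dominated convergence gives $u_\ep\to u$ pointwise and boundedly. We may thus pass to the limit in \eqref{weak}, and $\theta$ is an $H^2$ patch solution. By \eqref{LE} and weak lower semicontinuity, it satisfies
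\begin{equation}\label{energy}
E_j(t)\le E_j^{\mathrm{in}}+Ct,\qquad 0\le t\le T .
\end{equation}

\subsection{Uniqueness}

Consider two $H^2$ patch solutions with initial boundaries $\zin$. The set of times at which they agree is closed, so it suffices to show that they agree for a short time.

We first choose coordinates. Let $\nu_j:\T\to\R^2$ be smooth and uniformly close to the outer unit normal of $\zin_j$. For small $\rho_0$, the maps $(\g,\rho)\mapsto\zin_j(\g)+\rho\nu_j(\g)$ are $C^1$ embeddings of $\T\times[-2\rho_0,2\rho_0]$. Their images are disjoint collars, each meeting only its own patch. This remains true when $\zin_j$ is replaced by a smooth curve sufficiently close to it in $C^1$. We make this replacement, and the initial boundary becomes a graph over $\g$ inside $\{|\rho|<\rho_0\}$. Next we replace $\rho$ by
\[
r=\int_0^\rho J_j(\g,\rho')\,d\rho',
\]
where $J_j>0$ is the absolute value of the Jacobian. The result is a system of smooth coordinates $x=\Phi_j(\g,r)$ on each collar, in which $dx=d\g\,dr$ and the lines $\g=\mathrm{const}$ are straight segments. From now on constants may also depend on these coordinates and on the bounds \eqref{adm} for the two solutions.

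By interpolation, the parametrizations of both solutions are continuous in time with values in $C^1$. For a short time their boundaries are therefore graphs $r=h_j(\g,t)$ and $r=\tilde h_j(\g,t)$ inside $\{|\rho|<\rho_0\}$, and each patch lies on the side of smaller $r$. The functions $h_j,\tilde h_j$ are bounded in $H^2$. Indeed, if $\Phi_j^{-1}\circ z_j=(\sigma,b)$, then $\sigma$ and $b$ are bounded in $H^2$, $\sigma'\ge c$, and $h_j=b\circ\sigma^{-1}$.

Let $\Psi_j[h](\g)=\psi(\Phi_j(\g,h_j(\g)))$, where $\psi$ is the stream function of the patches defined by $h=(h_1,\dots,h_n)$. In \eqref{weak} take $\varphi=\phi(\g)\omega(\rho)$ on the $j$-th collar, with $\omega$ a cutoff equal to $1$ on $[-\rho_0,\rho_0]$. Then
\[
\int_{D_j}\varphi\,dx=\intT\phi\,h_j\,d\g+\mathrm{const},\qquad
\int_{D_j}\nabla^\perp\psi\cdot\nabla\varphi\,dx=-\intT\phi\,\partial_\g\Psi_j[h]\,d\g,
\]
the second identity being the divergence theorem. Hence
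\[
\partial_th_j=-\partial_\g\Psi_j[h],
\]
and the right-hand side is continuous in $(\g,t)$. The same holds for $\tilde h$, so the difference $w=\tilde h-h$ satisfies
\begin{equation}\label{diff}
\frac12\frac d{dt}\|w_j\|^2=\intT w_j'\,\big(\Psi_j[\tilde h]-\Psi_j[h]\big)\,d\g .
\end{equation}

Fix $t$. For $0\le\tau\le1$ let $h^\tau=h+\tau w$ and $z_j^\tau(\g)=\Phi_j(\g,h_j^\tau(\g))$. This point lies on a straight segment between two points of $\overline\Hp$, so it belongs to $\overline\Hp$. The curves $z_j^\tau$ are graphs in disjoint collars, bounded in $H^2$. They are thus admissible, uniformly in $t$ and $\tau$, and Section \ref{sec:contour} applies to them. Define $\Psi_j^\ep$ like $\Psi_j$, with $\psi_\ep$ in place of $\psi$. Because $dx=d\g\,dr$,
\[
\partial_\tau\Psi_j^\ep[h^\tau](\g)=V_j(\g)w_j(\g)+\sum_{k,R}\theta_k\det R\intT K_\ep\big(z_j^\tau(\g)-Rz_k^\tau(\e)\big)\,w_k(\e)\,d\e,
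\]
where $V_j=\nabla\psi_\ep(z_j^\tau)\cdot\partial_r\Phi_j(\g,h_j^\tau)$, with $\psi_\ep$ generated by $z^\tau$. By \eqref{lip} we have $|V_j'|\le C$. Multiply the last identity by $w_j'$ and integrate in $\g$. The first term gives $-\frac12\intT V_j'w_j^2\,d\g$, and the others are bounded by \eqref{skew}. Integrating in $\tau$, we find
\[
\Big|\intT w_j'\,\big(\Psi_j^\ep[\tilde h]-\Psi_j^\ep[h]\big)\,d\g\Big|\le C\sum_k\|w_k\|^2 .
\]
As $\ep\to0$, the functions $\Psi_j^\ep$ converge uniformly to $\Psi_j$. So \eqref{diff} gives
\[
\frac d{dt}\sum_j\|w_j\|^2\le C\sum_j\|w_j\|^2,
\]
and $w=0$ by Gronwall's lemma.

\subsection{Continuity in $H^2$}

The family $z$ constructed above is continuous in $C^1$ and bounded in $H^2$, hence weakly continuous in $H^2$. Given $t_0\in[0,T]$, repeat the construction from $z(\cdot,t_0)$, once with the strengths $\theta_j$ and once with $-\theta_j$. The second choice reverses time. By uniqueness and \eqref{energy},
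\[
E_j(t)\le E_j(t_0)+C|t-t_0|\qquad\text{for $t\in[0,T]$ near $t_0$.}
\]
Since $\|z_j''\|^2=L_j^3E_j$ and $L_j$ is continuous, $\limsup_{t\to t_0}\|z_j''(t)\|\le\|z_j''(t_0)\|$. Together with weak continuity, this gives $z\in C([0,T];H^2)$ and completes the proof of Theorem \ref{local}. \qed

\section{Proof of Theorem \ref{blowup}}\label{sec:blowup}

Let $Q=(0,\infty)^2$ and $c_0=\frac14(4\cdot5^{-1/6}-3)$. This number is positive because $(4/3)^6>5$.

\begin{lemma}\label{wedge}
Let $0<\al\le1/3$. There is $\lambda_0\in(0,\frac12]$ with the following property. Suppose that $\theta$ is compactly supported and odd in $x_1$, that $0\le\theta\le1$ on $Q$, and that $\theta=1$ a.e. on $\{\lambda<y_1<1,\ 0<y_2<y_1\}$ for some $0<\lambda\le\lambda_0$. Then
\[
u_1(\lambda,x_2)\le-2c_0\lambda^{1-\al}\quad\text{for }0\le x_2\le\lambda,\qquad\text{and}\qquad u_2(\lambda,\lambda)>0 .
\]
\end{lemma}

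\begin{proof}
The velocity generated by $\theta(\lambda\,\cdot)$ is $\lambda^{\al-1}u(\lambda\,\cdot)$. After this rescaling we must estimate $u$ at $(1,b)$ for $0\le b\le1$, and the wedge ends at $y_1=1/\lambda$. For $s>0$ put
\[
K(s,v)=(s^2+v^2)^{-\al/2},\qquad g(s,v)=K(s-1,v)-K(s+1,v),\qquad p=-\partial_vg .
\]
The function $g$ is positive and even in $v$, and $p$ has the sign of $v$. By \eqref{iv} and oddness,
\begin{align*}
-u_1(1,b)&=\int_Q\big[p(y_1,y_2-b)+p(y_1,y_2+b)\big]\theta(y)\,dy,\\
u_2(1,1)&=\int_Q\big[p(y_2,y_1-1)+p(y_2,y_1+1)\big]\theta(y)\,dy .
\end{align*}
The brackets are $O(|y|^{-2-\al})$ at infinity. Setting $\theta=1$ on the whole wedge $\{y_1>1,\ 0<y_2<y_1\}$ therefore changes these integrals by $O(\lambda^\al)$. It suffices to show that, after this change, $-u_1(1,b)\ge4c_0$ and $u_2(1,1)\ge1$.

We use that $\int_0^\infty[F(s)-F(s+m)]\,ds=\int_0^mF\,ds$ whenever $F$ is locally integrable and tends to zero at infinity. This gives
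\[
N(v):=\int_1^\infty g(s,v)\,ds=\int_0^2K(s,v)\,ds,\qquad \int_0^\infty g(s,v)\,ds=2\int_0^1K(s,v)\,ds .
\]
It also gives, if we pair $K(s-1,s\mp b)$ with its translate $K(s+1,s\pm b)$,
\begin{align*}
S(b)&:=\int_1^\infty\big[g(s,s-b)+g(s,s+b)\big]\,ds\\
&\phantom{:}=\int_0^{1+b}K(s,s+1-b)\,ds+\int_0^{1-b}K(s,s+1+b)\,ds .
\end{align*}
The last two integrands are at most $s^{-\al}$ and $(s+1+b)^{-\al}$. Hence
\[
S(b)\le\int_0^2s^{-\al}\,ds=N(0)\le3,\qquad S(1)=2^{-\al/2}N(0) .
\]

To bound $-u_1$ from below, keep the whole bracket on the wedge. Outside the wedge keep only the negative part of the first term, which lives on $\{y_1<1,\ y_2<b\}$, and replace $\theta$ by $1$ there. Integrating in $y_2$,
\begin{align*}
-u_1(1,b)&\ge2N(b)-S(b)-\int_0^1\big[g(s,0)-g(s,b)\big]\,ds\\
&\ge2N(1)-\int_0^\infty g(s,0)\,ds\ge4\cdot5^{-\al/2}-\frac2{1-\al}\ge4c_0 .
\end{align*}
We treat $u_2$ in the same way. Now the negative part lives on $\{y_1<1\}$, and integrating in $y_1$ we get
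\begin{align*}
u_2(1,1)&\ge S(1)+\int_0^1\big[g(s,0)+g(s,2)\big]\,ds-\int_0^\infty\big[g(s,0)-g(s,1)\big]\,ds\\
&\ge2\int_0^1K(s,1)\,ds-(1-2^{-\al/2})N(0)\ge5\cdot2^{-1/6}-3>1 .\qedhere
\end{align*}
\end{proof}

We now choose the initial patches. By \eqref{ubound} there is $B$ such that $|u|<B$ whenever $|\theta|\le1$ and $\|\theta\|_{L^1}\le18$. Let $a=\lambda_0/2$, and take $X_0\in(0,a)$ so small that $T_0=X_0^\al/(c_0\al)$ satisfies $BT_0\le a$. The function
\[
X(t)=(X_0^\al-c_0\al t)^{1/\al}
\]
solves $X'=-c_0X^{1-\al}$ and vanishes at $T_0$. Let $D(0)$ be a smooth simply connected domain which contains $(X_0,2)\times(0,2)$ and whose closure lies in $(0,3)\times[0,3)$. Give it strength $1$, and give strength $-1$ to its reflection in the vertical axis.

Suppose that an $H^2$ patch solution with these data exists on $[0,T_0]$. By uniqueness it is odd in $x_1$. The two patches stay disjoint, so $\theta=\chi_{D(t)}$ on $Q$. Their areas are conserved, so $|u|<B$. Define
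\begin{gather*}
\ell_1=x_1-X(t),\qquad \ell_2=x_1-x_2,\qquad \ell_3=x_1-a-Bt,\\
\ell_4=2-Bt-x_1,\qquad \ell_5=2-Bt-x_2,
\end{gather*}
and let
\[
\ell=\min\big\{\ell_1,\max\{\ell_2,\ell_3\},\ell_4,\ell_5\big\},\qquad \Omega(t)=\{x\in\Hp:\ell(x,t)>0\}.
\]
Thus $\Omega(t)$ is a shrinking rectangle with a trapezoid attached on its left. It contains $\{X(t)<y_1<1,\ 0<y_2<y_1\}$, and $\Omega(0)\subset D(0)$. We claim that $|\Omega(t)\smallsetminus D(t)|=0$ for all $t<T_0$. This is a closed condition, so it suffices to extend it beyond any time $t_0<T_0$ at which it holds.

Call $\ell_i$ \emph{active} at a point if $\ell=\ell_i$ there, requiring also $\ell_2\ge\ell_3$ when $i=2$. At time $t_0$, and at every point of $\overline\Hp$ where $\ell=0$, each active $\ell_i$ satisfies
\begin{equation}\label{inward}
(\partial_t+u\cdot\nabla)\ell_i<0 .
\end{equation}
For $i=3,4,5$ this follows from $|u|<B$. For $i=1$ we have $x_1=X(t_0)<a$, so $\ell_3<0$ and hence $x_2\le x_1$. Lemma \ref{wedge} then gives $u_1-X'\le-c_0X^{1-\al}<0$. For $i=2$ we have $X(t_0)\le x_1=x_2\le a+Bt_0\le\lambda_0$, and Lemma \ref{wedge} gives $u_1<0<u_2$.

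Being active is a closed condition and $u$ is continuous in $(x,t)$. By compactness there is $\delta\in(0,T_0-t_0)$ such that \eqref{inward} holds for every active $\ell_i$ at all points with $x\in\overline\Hp$, $0\le\ell\le\delta$ and $t_0\le t\le t_0+\delta$. Almost everywhere, the derivatives of $\ell$ are those of an active $\ell_i$. So the Lipschitz function $\varphi=\min\{\max\{\ell,0\},\delta\}$ satisfies $(\partial_t+u\cdot\nabla)\varphi\le0$ almost everywhere in $\Hp$ for these times. Since $u$ is divergence free and tangent to $\partial\Hp$, \eqref{weak} also holds with $1$ in place of $\theta$. Subtracting,
\[
\frac d{dt}\int_\Hp(1-\theta)\varphi\,dx=\int_\Hp(1-\theta)(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\le0 .
\]
The integral on the left is nonnegative and vanishes at $t_0$. It therefore vanishes on $[t_0,t_0+\delta]$, which proves the claim.

It follows that $(X(t),0)\in\overline{D(t)}$ for $t<T_0$. The distance between the two patches is then at most $2X(t)$, which tends to zero as $t\to T_0$. This contradicts \eqref{adm} and proves Theorem \ref{blowup}. \qed

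\end{document}
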